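\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}

\title{On Invariants of Triangular Matrices}
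\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Hilbert's fourteenth problem for the conjugation action of the
unitriangular group on triangular matrices.
First we prove that the invariants of every ad-nilpotent ideal of the Borel
subalgebra of $\mathfrak{gl}_n$ form a finitely generated Gorenstein algebra
with rational singularities.
Next we show that finite generation fails as soon as two matrices are
conjugated simultaneously. In particular, it fails for $m$-tuples of upper
triangular $n\times n$ matrices whenever $m\ge2$ and $n\ge11$.
As a consequence we determine the quivers whose triangular representations have
finitely generated invariants in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B\subset\GL_n(\bC)$ be the group of upper triangular matrices and
$U\subset B$ the unitriangular group. Write $\fb$ and $\fn$ for their Lie
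algebras. By the theorem of Hadziev and Grosshans (see \cite{Gro}), the algebra
$\bC[W]^U$ is finitely generated whenever the action of $U$ on $W$ extends to
$\GL_n$. On the other hand, Nagata \cite{Nag} showed that the invariants of a
unipotent group need not be finitely generated in general.

Some of the most basic representations of $U$ do not extend to $\GL_n$.
Such are the conjugation actions on $\fb$, on the \emph{ad-nilpotent ideals}
(the $B$-stable linear subspaces of $\fn$), and on tuples of elements of these
spaces. The finite generation problem for the nilradical of a parabolic
subalgebra was raised by Panov and Sevostyanova \cite{PS}, and it was solved
affirmatively by Sevostyanova \cite{Sev}. There are $2^{n-1}$ nilradicals in
$\fn$, whereas the number of all ad-nilpotent ideals is the Catalan number
$\frac1{n+1}\binom{2n}{n}$. Tuples of triangular matrices, and more generally
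representations of quivers by triangular matrices, were studied by Im
\cite{Im}. She found classes of quivers, including the Dynkin quivers, for which
the diagonal entries generate the invariants. To our knowledge, finite generation
has remained undecided both for general ideals and for tuples.

In this paper we show that the answer depends on the number of matrices.
For a single matrix it is always positive.

\begin{theorem}\label{th:one}
Let $\fa\subset\fn$ be an ad-nilpotent ideal. Then $\bC[\fa]^U$ is finitely
generated, is Gorenstein, and has rational singularities.
More generally, $\bC[\fa\times S]^U$ is finitely generated for every affine
$\GL_n$-variety $S$.
\end{theorem}

For the proof we embed the vector bundle $\GL_n\times_B\fa$ in a projective
variety of chains of lattices. This variety is the image of a Bott--Samelson
variety, and hence it is a Mori dream space (Section~\ref{sc:lattice}).
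The algebras in question are obtained from its Cox ring by localizing and
taking invariants of a reductive group (Section~\ref{sc:proof-one}).

Our second result says that Theorem~\ref{th:one} cannot be extended even to
pairs. Below $U$ acts on tuples by simultaneous conjugation.

\begin{theorem}\label{th:several}
\leavevmode
\begin{enumerate}
\item Suppose that $m\ge2$ and $n\ge7$, or that $m\ge3$ and $n\ge6$.
Then there is an ad-nilpotent ideal $\fa$ such that $\bC[\fa^{m}]^U$ is not
finitely generated.
\item Put $n(2)=11$, $n(3)=7$, and $n(m)=6$ for $m\ge4$.
If $m\ge2$ and $n\ge n(m)$, then $\bC[\fb^{m}]^U$ is not finitely generated.
\end{enumerate}
\end{theorem}

The obstruction is a curve of genus one. The flags which bring a general tuple
into a prescribed shape may form such a curve, and the tautological line
bundles may produce a non-torsion class of degree zero on it. In
Section~\ref{sc:criterion} we show that the cone spanned by the weights of the
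invariants is then not closed. Two instances are given in
Section~\ref{sc:examples}. The one which works for pairs is the Poncelet curve
of two conics. We deduce Theorem~\ref{th:several} from them in
Section~\ref{sc:proof-several}.

The last section treats quivers and groups of other types. We prove there that
the triangular representations of a connected quiver have finitely generated
invariants for all $n$ if and only if the underlying graph has at most one cycle
(Theorem~\ref{th:quiver}).

Let us indicate the origins of the methods. The realization of nilpotent
matrices as lattices is due to Lusztig \cite{Lus}. Smooth compactifications of
$\GL_n\times_B\fa$ related to affine Bott--Samelson varieties were constructed
by Kato \cite{Kat} in his work on Catalan functions. We give a direct
construction of what we need. The log Fano structure on a Bott--Samelson
variety comes from Ramanathan's formula for the canonical class \cite{Ram}, as
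in the work of Anderson and Stapledon \cite{AS}. The passage to the image uses
a theorem of Okawa \cite{Oka}.

The use of a non-torsion point of an elliptic curve against finite generation
goes back to Rees \cite{Ree}. The relation between $3\times3\times3$ tensors
and plane cubics is classical (see \cite{Bea,BH}), and so is the elliptic curve
behind Poncelet's theorem (see \cite{GH}).

Two natural cases are not decided here. They are recorded in
Remark~\ref{rm:open}.

\subsection*{Conventions and Notations}
The base field is $\bC$, and varieties are irreducible. We put $V=\bC^n$ and
$G=\GL(V)$. For a function $f$ on an affine variety $S$, we write $S_f$ for the
open subset $\{f\neq0\}$. In formulas for divisor classes, tensor products of
line bundles are written additively.

\section{Preliminaries on Cox rings and invariants}

\subsection{Mori dream spaces}

For line bundles $\cL_1,\dots,\cL_r$ on a variety $X$ we put
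\[
R(X;\cL_1,\dots,\cL_r)=\bigoplus_{\mu\in\bZ^r}
H^0(X,\cL_1^{\mu_1}\otimes\dots\otimes\cL_r^{\mu_r}).
\]
Suppose that $X$ is smooth and projective and that $\Pic(X)$ is free of finite
rank. If the $\cL_i$ form a basis of $\Pic(X)$, this is the \emph{Cox ring} of
$X$. If they merely generate $\Pic(X)$, a change of basis of $\bZ^r$ shows that
it is a Laurent polynomial ring over the Cox ring. The variety $X$ is a Mori
dream space if and only if its Cox ring is finitely generated
\cite[Proposition 2.9]{HK}.

Recall that $X$ is \emph{of Fano type} if there is an effective $\bQ$-divisor
$\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample.
We use the following known results.

\begin{theorem}\label{th:known}
Let $Z\to X$ be a surjective morphism of smooth projective varieties.
\begin{enumerate}
\item If $Z$ is of Fano type, then it is a Mori dream space
\cite[Corollary 1.3.2]{BCHM}.
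\item If $Z$ is a Mori dream space, then $X$ is a Mori dream space
\cite[Theorem 1.1]{Oka}.
\item If $Z$ is of Fano type, then $X$ is of Fano type
\cite[Corollary 5.2]{FG}. In this case the Cox ring of $X$ has log terminal,
and hence rational, singularities \cite[Theorem 1.1]{GOST}.
\end{enumerate}
\end{theorem}

\subsection{Retracts of group actions}

The following notion will be used to carry the failure of finite generation
from one action to another.

\begin{definition}
Let groups $\Gamma$ and $\Gamma'$ act on affine varieties $S$ and $S'$.
We call $(S',\Gamma')$ a \emph{retract} of $(S,\Gamma)$ if there are a nonzero
invariant $\delta\in\bC[S]^\Gamma$ and morphisms
\[
\iota\colon S'\to S_\delta,\qquad \rho\colon S_\delta\to S'
\]
such that $\rho\circ\iota=\mathrm{id}$ and both morphisms send every orbit into
an orbit.
\end{definition}

\begin{lemma}\label{lm:retract}
If $(S',\Gamma')$ is a retract of $(S,\Gamma)$ and $\bC[S]^\Gamma$ is finitely
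generated, then $\bC[S']^{\Gamma'}$ is finitely generated.
\end{lemma}

\begin{proof}
The algebra $\bC[S_\delta]^\Gamma=\bC[S]^\Gamma[\delta^{-1}]$ is finitely
generated. Both $\iota^*$ and $\rho^*$ send invariants to invariants, and
$\iota^*\rho^*=\mathrm{id}$. Hence $\iota^*$ maps this algebra onto
$\bC[S']^{\Gamma'}$.
\end{proof}

\section{Chains of lattices}\label{sc:lattice}

In this section we assume $n\ge2$ and fix an ad-nilpotent ideal $\fa$.
It is spanned by matrix units, and the set of their positions is closed under
moving up and to the right. So there is a non-decreasing function
$h\colon\{1,\dots,n\}\to\{0,\dots,n-1\}$ with $h(i)<i$ such that
\[
Y:=G\times_B\fa=
\{(x,F_\bullet)\mid xF_i\subset F_{h(i)}\text{ for }1\le i\le n\}.
\]
Here $x$ is an endomorphism of $V$, and $0=F_0\subset\dots\subset F_n=V$ is a
complete flag. For $0\le j\le n$ put
\[
g(j)=\max\{i\mid h(i)\le j\}.
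\]
The function $g$ is non-decreasing, $g(n)=n$, and $g(j)\ge j+1$ for $j<n$.

\subsection{The compactification}

A \emph{lattice} is a free $\bC[[t]]$-submodule of rank $n$ in $V((t))$.
Put $\Lambda=V[[t]]$.

\begin{definition}
Let $X$ be the variety of chains of lattices
$L_0\subset L_1\subset\dots\subset L_n=\Lambda$ such that
$\dim L_i/L_{i-1}=1$ and $tL_i\subset L_{h(i)}$ for $1\le i\le n$.
Let $\cL_i$ be the line bundle on $X$ with fiber $L_i/L_{i-1}$.
\end{definition}

Since $h(i)\le j$ is equivalent to $i\le g(j)$, the conditions
$tL_i\subset L_{h(i)}$ can be rewritten as
\begin{equation}\label{eq:chain}
tL_{g(j)}\subset L_j\qquad(0\le j<n).
\end{equation}

\begin{lemma}\label{lm:X}
The variety $X$ is smooth and projective, and $\Pic(X)$ is a free abelian group
generated by $\cL_1,\dots,\cL_n$. There is a section $\sigma$ of
$\cL_1\otimes\dots\otimes\cL_n$ such that $\{\sigma\ne0\}$ is isomorphic to
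$Y$, and $\cL_i$ restricts to $F_i/F_{i-1}$ on $Y$.
\end{lemma}

\begin{proof}
We choose the lattices in the order $L_{n-1},\dots,L_0$. Suppose that
$L_{j+1},\dots,L_n$ have been chosen. Then
$tL_{g(j)}\subset tL_{g(j+1)}\subset L_{j+1}$, and the quotient
$L_{j+1}/tL_{g(j)}$ has the constant dimension $n-g(j)+j+1\ge1$.
It is annihilated by $t$, because $g(j)\ge j+1$. By \eqref{eq:chain}, the
possible $L_j$ correspond exactly to the hyperplanes in this quotient.
Thus $X$ is a tower of projective bundles whose tautological quotient line
bundles are the $\cL_i$. This proves the first assertion.

Let $\sigma$ be the determinant of the natural map $V\to\Lambda/L_0$.
Where $\sigma\ne0$ we identify $\Lambda/L_0$ with $V$. Multiplication by $t$
and the subspaces $L_i/L_0$ then give a point $(x,F_\bullet)$ of $Y$.
Conversely, if $(x,F_\bullet)\in Y$, then $x^n=0$ and we can define
\[
\Lambda\to V,\qquad \sum_r v_rt^r\mapsto\sum_r x^rv_r.
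\]
The inverse images of the $F_i$ form a point of $X$ at which $\sigma\ne0$.
These two morphisms are inverse to each other.
\end{proof}

\subsection{Varieties of galleries}

A \emph{periodic flag} is a family of lattices $(M_i)_{i\in\bZ}$ such that
$M_{i-1}\subset M_i$, $\dim M_i/M_{i-1}=1$, and $tM_i=M_{i-n}$.
A \emph{move at $i$} replaces $M_i$ by an arbitrary subspace $M_i'$ with
$M_{i-1}\subsetneq M_i'\subsetneq M_{i+1}$, and replaces $M_{i-rn}$ by
$t^rM_i'$ for all $r\in\bZ$. The other lattices are kept, and the choice
$M_i'=M_i$ is allowed. Since $n\ge2$ we have $tM_{i+1}\subset M_{i-1}$, so the
result is again a periodic flag.

Fix an initial periodic flag with $M_n=\Lambda$. For a sequence of integers
$(i_1,\dots,i_N)$, let $Z(i_1,\dots,i_N)$ be the variety of all ways of
performing successive moves at $i_1,\dots,i_N$. It is a tower of
$\bP^1$-bundles, namely a Bott--Samelson variety of affine type $A$.
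The next lemma is essentially known \cite{Ram,AS}. We include the proof, which
does not require the word to be reduced.

\begin{lemma}\label{lm:gallery}
The variety $Z=Z(i_1,\dots,i_N)$ is of Fano type.
\end{lemma}

\begin{proof}
Let $Z_r\subset Z$ be the divisor on which the $r$-th move changes nothing.
It is the pull-back of a section of the $r$-th $\bP^1$-bundle. Hence
$\sum Z_r$ has simple normal crossings, and $A=\sum a_rZ_r$ is ample for
suitable $a_1\gg\dots\gg a_N>0$.

Let $D_i$ be the class of $\det(t^{-c}\Lambda/M_i)$ for $c\gg0$, where
$M_\bullet$ is the final flag. This class is globally generated. It does not
depend on $c$, and it depends only on $i$ modulo $n$. We claim that
\begin{equation}\label{eq:canonical}
-K_Z=\sum_{r=1}^NZ_r+\sum_{i\in\bZ/n}D_i.
\end{equation}
This is clear for $N=0$. Consider one further move at $i$. Let $\lambda_j$ be
the class of $M_j/M_{j-1}$, and mark the classes after the move by a prime.
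The relative anticanonical class of the new $\bP^1$-bundle is
$\lambda'_{i+1}-\lambda'_i$. The new section is the zero scheme of
$M_i/M_{i-1}\to M_{i+1}/M'_i$, so its class is $\lambda'_{i+1}-\lambda_i$.
Finally $D'_i-D_i=\lambda_i-\lambda'_i$, and $D'_j=D_j$ for $j\not\equiv i$.
Thus both sides of \eqref{eq:canonical} increase by
$\lambda'_{i+1}-\lambda'_i$, and the claim follows.

For a small rational number $\varepsilon>0$ put
$\Delta=\sum Z_r-\varepsilon A$. Then $\Delta$ is effective, $(Z,\Delta)$ is
klt, and $-(K_Z+\Delta)=\varepsilon A+\sum D_i$ is ample.
\end{proof}

\begin{proposition}\label{pr:onto}
There are a sequence $(i_1,\dots,i_N)$ and a surjective morphism
$Z(i_1,\dots,i_N)\to X$.
\end{proposition}

\begin{proof}
We divide the moves into stages, performed in the order $j=n-1,n-2,\dots,0$.
Stage $j$ consists of the moves at
\[
g(j)-n+1,\quad g(j)-n+2,\quad\dots,\quad j,
\]
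in this order. This list may be empty. Put $L_n=\Lambda$, and let $L_j$ be the
lattice $M_j$ at the end of stage $j$.

No index used in stage $j$ is congruent modulo $n$ to any of
$j+1,\dots,g(j)$. Since $g(j)\le g(j+1)$, descending induction shows that
\[
M_i=L_i\quad\text{for }j+1\le i\le g(j)
\]
throughout stage $j$. In particular $M_{g(j)-n}=tL_{g(j)}$ and
$M_{j+1}=L_{j+1}$ during this stage. Therefore
$tL_{g(j)}\subset L_j\subset L_{j+1}$, and by \eqref{eq:chain} we obtain a
morphism to $X$.

For surjectivity, let $M_\bullet$ be any flag reached at the beginning of stage
$j$. Let $L$ be any hyperplane of $M_{j+1}$ containing $M_{g(j)-n}$.
It suffices to show that the moves of stage $j$ can be chosen so that $L_j=L$.
For $g(j)-n\le i\le j$ put
\[
M_i'=\begin{cases}
M_i&\text{if }M_{i+1}\subset L,\\
M_{i+1}\cap L&\text{otherwise.}
\end{cases}
\]
Then $M'_i$ has codimension one in $M_{i+1}$ and is contained in $L$.
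We have $M'_{g(j)-n}=M_{g(j)-n}$ and $M'_j=L$. For $i>g(j)-n$ we also have
$M'_{i-1}\subset M_i\cap L\subset M'_i$. So the successive replacements of
$M_i$ by $M'_i$ are moves, and they have the required result.
\end{proof}

\section{Proof of Theorem \ref{th:one}}\label{sc:proof-one}

\begin{proof}[Proof of Theorem \ref{th:one}]
The case $n=1$ is trivial, so let $n\ge2$. By Lemma~\ref{lm:gallery},
Proposition~\ref{pr:onto} and Theorem~\ref{th:known}, the Cox ring of $X$ is
finitely generated and has rational singularities. The $\cL_i$ generate
$\Pic(X)$, so the same holds for $R(X;\cL_1,\dots,\cL_n)$. It therefore holds
for the localization
\[
R:=R(X;\cL_1,\dots,\cL_n)[\sigma^{-1}]
=R(Y;F_1/F_0,\dots,F_n/F_{n-1}),
\]
where the equality comes from Lemma~\ref{lm:X}.

The morphism $G\times_U\fa\to Y$ is the torsor of trivializations of the line
bundles $F_i/F_{i-1}$. Hence $R$ is the ring of regular functions on
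$G\times_U\fa$. If $S$ is an affine $G$-variety, then
$G\times_U(\fa\times S)\simeq(G\times_U\fa)\times S$ equivariantly, and so
\[
\bC[\fa\times S]^U\simeq(R\otimes\bC[S])^G.
\]
The right hand side is finitely generated because $G$ is reductive.

In particular $\bC[\fa]^U\simeq R^G$. By Boutot's theorem \cite{Bou}, taking
invariants of a reductive group preserves rational singularities. Thus
$\bC[\fa]^U$ has rational singularities and is Cohen--Macaulay. It is also
factorial, since $U$ is connected and has no nontrivial characters.
Its canonical module is therefore free, and it is Gorenstein.
\end{proof}

\section{A criterion for infinite generation}\label{sc:criterion}

Let $H$ be a simply connected semisimple group, with a Borel subgroup
$B_H=T_HU_H$ and a parabolic subgroup $P\supset B_H$. Let $M$ be a finite
dimensional $H$-module and $W\subset M$ a $P$-submodule. Consider the vector
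bundle
\[
\cW=H\times_PW=\{(\gamma P,x)\in H/P\times M\mid\gamma^{-1}x\in W\}
\]
and the projective morphism $\pi\colon\cW\to M$. We write $E_x\subset H/P$ for
the scheme-theoretic fiber over $x\in M$.

\begin{proposition}\label{pr:criterion}
Assume that $\codim_MW=\dim H/P-1$. Assume also that there is a point
$x_0\in M$ with the following properties.
\begin{enumerate}
\item The fiber $E_{x_0}$ is a smooth connected curve.
\item The stabilizer of $x_0$ in $H$ is finite.
\item Some line bundle on $H/P$ restricts to a non-torsion line bundle of
degree zero on $E_{x_0}$.
\end{enumerate}
Then $\bC[W]^{U_H}$ is not finitely generated.
\end{proposition}

\begin{proof}
Line bundles $\cL_\mu$ on $H/P$ correspond to characters $\mu$ of $P$. We use
the same symbols for their pull-backs to $\cW$. We choose the sign so that
$H^0(\cW,\cL_\mu)^H$ is the space of $P$-eigenvectors of weight $\mu$ in
$\bC[W]$. Since $P/B_H$ is complete, every $B_H$-eigenvector of weight $\mu$ is
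a $P$-eigenvector. Thus
\begin{equation}\label{eq:weights}
H^0(\cW,\cL_\mu)^H=\bigl(\bC[W]^{U_H}\bigr)_\mu,
\end{equation}
where the subscript denotes the weight space for $T_H$.

The varieties $\cW$ and $M$ are smooth, and $\dim\cW=\dim M+1$. By (1), the
morphism $\pi$ is smooth along $E_{x_0}$. As $\pi$ is proper, there is an
$H$-stable open neighborhood $M^\circ$ of $x_0$ over which $\pi$ is a smooth
family of connected curves. Let $\deg\mu$ be the degree of $\cL_\mu$ on these
curves.

We claim that if $\deg\mu>0$, then a positive multiple of $\mu$ is a weight of
$\bC[W]^{U_H}$. By (2), the stabilizer of a general point of $M$ is finite.
A theorem of Popov \cite{Pop} says that a representation of a semisimple group
with reductive generic stabilizer has closed general orbits. So we can choose
$x\in M^\circ$ whose stabilizer $H_x$ is finite and whose orbit is closed in
$M$. There is then an invariant $f\in\bC[M]^H$ which vanishes on
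$M\setminus M^\circ$ and does not vanish at $x$.

The bundle $\cL_\mu|_{E_x}$ is ample. Take a nonzero section of a high power of
it, and multiply its translates under $H_x$. We obtain an integer $r>0$ such that
\[
H^0(E_x,\cL_{r\mu})^{H_x}\ne0,
\]
and we may assume that $r\deg\mu$ exceeds the degree of the canonical bundle of
$E_x$. Then $\cE=\pi_*\cL_{r\mu}$ is an equivariant vector bundle on the affine
variety $M_f$, and its fiber at $x$ is $H^0(E_x,\cL_{r\mu})$. Since $Hx$ is
closed and $H$ is reductive, the restriction map
\[
H^0(M_f,\cE)^H\to H^0(Hx,\cE)^H=H^0(E_x,\cL_{r\mu})^{H_x}
\]
is surjective. Hence $\cL_{r\mu}$ has a nonzero invariant section over
$\pi^{-1}(M_f)$. After multiplication by a power of $f$ it extends to $\cW$.
The claim now follows from \eqref{eq:weights}.

Suppose that $\bC[W]^{U_H}$ is finitely generated. Its weights then form a
finitely generated monoid, so they span a closed rational polyhedral cone.
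Let $\cL_\chi$ be as in (3), and let $\cL_\mu$ be ample on $H/P$. By the claim,
the cone contains $\chi+\mu/k$ for every positive integer $k$. It therefore
contains $\chi$, and $r\chi$ is a weight for some $r>0$.

By \eqref{eq:weights}, the bundle $\cL_{r\chi}$ has a nonzero section on $\cW$,
and hence on a general fiber of $\pi$. By semicontinuity
$H^0(E_{x_0},\cL_{r\chi})\ne0$. A line bundle of degree zero with a nonzero
section is trivial, which contradicts (3).
\end{proof}

\section{Examples}\label{sc:examples}

In both examples the spaces $V_i$ come with ordered bases, and $U_H$ is the
product of their unitriangular groups. We use the fact that a connected linear
algebraic group can act on a smooth projective curve of genus one only
trivially.

\begin{example}\label{eg:cubic}
Let $\dim V_1=\dim V_2=3$, and put
\[
H=\SL(V_1)\times\SL(V_2),\qquad M=\Hom(V_2,V_1)^{3}.
\]
Let $W_{\mathrm I}\subset M$ consist of the triples of matrices of the shape
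\[
\begin{pmatrix}*&*&*\\ *&*&*\\ 0&*&*\end{pmatrix}.
\]
It is stable under the parabolic subgroup $P$ which fixes the standard plane in
$V_1$ and the standard line in $V_2$. We have $H/P=\bP^2\times\bP^2$ and
$\codim W_{\mathrm I}=3$. A point $x\in M$ is the same as a triple of forms of
bidegree $(1,1)$, and $E_x$ is their zero scheme.

Take a smooth plane cubic $C$ and a non-torsion line bundle $\eta$ of degree
zero on it. Since $H^0(C,\eta)=0$, by \cite[Proposition 3.1]{Bea} there is an
exact sequence
\[
0\to\cO_{\bP^2}(-1)^{3}\to\cO_{\bP^2}^{3}\to\eta(1)\to0.
\]
It presents $C\simeq\bP(\eta(1))$ as the zero scheme of three forms of bidegree
$(1,1)$ in $\bP^2\times\bP^2$. Let $x_0$ be this triple. The two projections
embed $C$ by the complete linear systems of $\cO_C(1)$ and $\eta(1)$.
In particular $\cO(-1,1)$ restricts to $\eta$.

The identity component of the stabilizer of $x_0$ acts trivially on $C$.
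Thus it fixes a smooth cubic pointwise in each of the two planes, and so it is
trivial. By Proposition~\ref{pr:criterion}, the algebra
$\bC[W_{\mathrm I}]^{U_H}$ is not finitely generated.
\end{example}

\begin{example}\label{eg:poncelet}
Let $V_1,V_2,V_3$ have dimensions $2,3,2$, and put
\[
H=\SL(V_1)\times\SL(V_2)\times\SL(V_3),\qquad
M=\Hom(V_2,V_1)^{2}\oplus\Hom(V_3,V_2)^{2}.
\]
Let $W_{\mathrm{II}}\subset M$ consist of the tuples $(A_1,A_2,B_1,B_2)$ with
\[
A_i=\begin{pmatrix}*&*&*\\ 0&*&*\end{pmatrix},\qquad
B_i=\begin{pmatrix}*&*\\ *&*\\ 0&*\end{pmatrix}.
\]
Take $P=B_H$. Then $\dim H/P=5$ and $\codim W_{\mathrm{II}}=4$.
A point of $H/P$ consists of a line $c\subset V_1$, a complete flag
$p\subset\ell\subset V_2$, and a line $w\subset V_3$. The fiber $E_x$ is defined
by
\begin{equation}\label{eq:poncelet}
A_ip\subset c,\qquad B_iw\subset\ell\qquad(i=1,2).
\end{equation}

Take a smooth curve $C$ of genus one, with line bundles $\eta_1,\eta_2$ of
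degree two whose difference is not torsion. The two pencils are distinct, so
they map $C$ birationally onto a curve of bidegree $(2,2)$ in
$\bP^1\times\bP^1$. The image has arithmetic genus one, so this map is an
embedding. Put $\nu(s,t)=(s^2,st,t^2)$, and write the equation of $C$ as
\[
\nu(s',t')\cdot N\nu(s,t)=0
\]
with a $3\times3$ matrix $N$.

The matrix $N$ is invertible. Otherwise the equation would have the form
\[
f_1(s,t)g_1(s',t')+f_2(s,t)g_2(s',t')=0
\]
with quadratic forms $f_i$ and $g_i$. As $C$ is irreducible, neither the $f_i$
nor the $g_i$ could have a common zero. Then $[f_1:f_2]=[-g_2:g_1]$ as morphisms
$C\to\bP^1$. This would give $\eta_1^2\simeq\eta_2^2$, contrary to our choice.

Define $x_0\in M$ by
\begin{align*}
A_1(z_0,z_1,z_2)&=(z_0,z_1),& B_1(s',t')&=N^{-1}(t',-s',0),\\
A_2(z_0,z_1,z_2)&=(z_1,z_2),& B_2(s',t')&=N^{-1}(0,t',-s').
\end{align*}
For $c=\langle(s,t)\rangle$, the first two conditions in \eqref{eq:poncelet}
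are the linear equations $tz_0=sz_1$ and $tz_1=sz_2$. They are independent for
every $c$, and they give $p=\langle\nu(s,t)\rangle$. For
$w=\langle(s',t')\rangle$, the vectors $B_1(s',t')$ and $B_2(s',t')$ are always
independent, and the last two conditions give
$\ell=\{z\mid\nu(s',t')\cdot Nz=0\}$. The incidence $p\subset\ell$ is thus the
equation of $C$. Hence $(c,w)$ identifies the scheme $E_{x_0}$ with $C$, and
$\eta_1\otimes\eta_2^{-1}$ is the restriction of a line bundle on $H/P$.

The identity component of the stabilizer of $x_0$ acts trivially on $C$.
It therefore fixes every $c$, every $w$, and every point of the conic traced by
$p$. So it is trivial. By Proposition~\ref{pr:criterion}, the algebra
$\bC[W_{\mathrm{II}}]^{U_H}$ is not finitely generated.

Note that $p$ runs over one conic and $\ell$ over the tangent lines of another.
Thus $E_{x_0}$ is the Poncelet curve of these two conics.
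\end{example}

\section{Proof of Theorem \ref{th:several}}\label{sc:proof-several}

\subsection{Ad-nilpotent ideals}

\begin{proof}[Proof of Theorem \ref{th:several} (1)]
Let $m\ge2$ and $n\ge7$. Decompose $V=V_1\oplus V_2\oplus\cdots$ into
consecutive coordinate blocks of sizes $2,3,2,1,\dots,1$. Let $\fa$ be the space
of strictly block upper triangular matrices $x$ with
\[
x_{23}=x_{56}=0.
\]
It is $B$-stable, because the entries $x_{i,i+1}$ are semi-invariant functions
on $\fn$. The blocks of $\fa$ in $\Hom(V_2,V_1)$ and $\Hom(V_3,V_2)$ have
exactly the shapes in Example~\ref{eg:poncelet}.

Let $\rho\colon\fa^m\to W_{\mathrm{II}}$ extract these blocks from the first two
matrices. Let $\iota$ be the section which sets all other entries equal to zero.
The map $\rho$ is equivariant for the homomorphism $U\to U_H$ which takes the
diagonal blocks, and $\iota$ is equivariant for the inclusion $U_H\subset U$.
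So $(W_{\mathrm{II}},U_H)$ is a retract of $(\fa^m,U)$, and we conclude by
Lemma~\ref{lm:retract}.

For $m\ge3$ and $n\ge6$ we use blocks of sizes $3,3,1,\dots,1$ and the condition
$x_{34}=0$. The blocks in $\Hom(V_2,V_1)$ of the first three matrices give a
retraction onto $W_{\mathrm I}$ in the same way.
\end{proof}

\subsection{The Borel subalgebra}

The shapes of Section~\ref{sc:examples} become direct summands of $\fb$ once we
use one matrix to shrink the group.

Let $\kappa$ be a coloring of $\{1,\dots,n\}$. For a color $c$, let
$V_c\subset V$ be spanned by the basis vectors of color $c$, taken in their
natural order. Let $e_c$ be the coordinate projection onto $V_c$.
Let $U_\kappa\subset U$ be the common centralizer of the $e_c$. It is the
product of the unitriangular groups of the $V_c$, and as a $U_\kappa$-module
\begin{equation}\label{eq:blocks}
\fb=\bigoplus_{c,d}\fb_{c,d},\qquad\fb_{c,d}=\fb\cap\Hom(V_d,V_c).
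\end{equation}

\begin{lemma}\label{lm:slice}
The pair $(\fb^{m-1},U_\kappa)$ is a retract of $(\fb^{m},U)$.
\end{lemma}

\begin{proof}
Write a point of $\fb^m$ as $(x,y)$ with $x\in\fb$ and $y\in\fb^{m-1}$. Put
\[
\delta=\prod_{\kappa(i)\ne\kappa(j)}(x_{ii}-x_{jj}),\qquad
\phi_c(T)=\prod_{\kappa(i)=c}(T-x_{ii}).
\]
The polynomials $\phi_c$ are pairwise comaximal over
$\bC[x_{11},\dots,x_{nn},\delta^{-1}]$. Choose polynomials $\epsilon_c(T)$ over
this ring with $\epsilon_c\equiv1$ modulo $\phi_c$ and $\epsilon_c\equiv0$
modulo $\phi_d$ for $d\ne c$. By the Cayley--Hamilton theorem, the matrices
$\epsilon_c(x)$ are orthogonal idempotents. They depend regularly and
$U$-equivariantly on $x\in\fb_\delta$, and $\epsilon_c(x)$ is upper triangular
with diagonal part $e_c$. Consequently
\[
u(x)=\sum_c\epsilon_c(x)e_c
\]
belongs to $U$ and satisfies $u(x)e_c=\epsilon_c(x)u(x)$.

Define $\rho(x,y)=u(x)^{-1}y\,u(x)$. For $v\in U$, the element
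$u(vxv^{-1})^{-1}v\,u(x)$ commutes with every $e_c$, and it conjugates
$\rho(x,y)$ to $\rho(vxv^{-1},vyv^{-1})$. So $\rho$ sends $U$-orbits into
$U_\kappa$-orbits.

Next choose $s=\sum a_ce_c$ with distinct scalars $a_c$, and put
$\iota(y)=(s,y)$. This map is $U_\kappa$-equivariant. Since $u(s)=1$, we have
$\rho\circ\iota=\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:several} (2)]
Suppose that $\bC[\fb^m]^U$ is finitely generated. A direct summand of a
representation is a retract of it. So by Lemmas~\ref{lm:slice} and
\ref{lm:retract}, the algebra $\bC[W]^{U_\kappa}$ is finitely generated for every
coloring $\kappa$ and every direct summand $W$ of the $U_\kappa$-module
$\fb^{m-1}$. We derive a contradiction using \eqref{eq:blocks}. In each case we
specify the first $n(m)$ colors, and give any remaining indices a new color.

If $m\ge4$, take
\[
\kappa=(1,1,2,1,2,2).
\]
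Then $\fb_{1,2}^{3}=W_{\mathrm I}$ is a summand of $\fb^{m-1}$, which
contradicts Example~\ref{eg:cubic}.

If $m=3$, take
\[
\kappa=(1,2,1,2,3,2,3).
\]
Then $\fb_{1,2}^{2}\oplus\fb_{2,3}^{2}=W_{\mathrm{II}}$ is a summand of
$\fb^2$, which contradicts Example~\ref{eg:poncelet}.

If $m=2$, we duplicate the colors $1$ and $3$ and take
\[
\kappa=(1',1,2,1',1,2,3,3',2,3,3').
\]
Consider the summand
\[
W=\fb_{1,2}\oplus\fb_{1',2}\oplus\fb_{2,3}\oplus\fb_{2,3'}
\oplus\fb_{1',1}\oplus\fb_{3,3'}
\]
of $\fb$, and write its points as $(A_1,A_2,B_1,B_2,S_1,S_2)$. The first four
matrices have the shapes in Example~\ref{eg:poncelet}. The last two are
arbitrary upper triangular $2\times2$ matrices. The function
$\delta=\det S_1\det S_2$ is invariant. Define
$\rho\colon W_\delta\to W_{\mathrm{II}}$ by
\[
\rho(A_1,A_2,B_1,B_2,S_1,S_2)=(A_1,\ S_1^{-1}A_2,\ B_1,\ B_2S_2^{-1}).
\]
It is equivariant for the projection of $U_\kappa$ to the factors of colors
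$1,2,3$. It has the section given by $S_1=S_2=1$. This section is equivariant
when we let $U_H$ act on $V_{1'}$ as on $V_1$, and on $V_{3'}$ as on $V_3$.
So $(W_{\mathrm{II}},U_H)$ is a retract of $(W,U_\kappa)$, which again
contradicts Example~\ref{eg:poncelet}.
\end{proof}

\section{Amplifications}

We apply Theorem~\ref{th:several} to quivers and to simple groups of arbitrary
type.

\subsection{Triangular representations of quivers}

Let $Q$ be a finite connected quiver with vertex set $Q_0$ and arrow set $Q_1$.
Loops and multiple arrows are allowed. The group $U^{Q_0}$ acts on $\fb^{Q_1}$
by $x_a\mapsto u_jx_au_i^{-1}$ for each arrow $a\colon i\to j$. Following
\cite{Im}, we consider the algebra
\[
A(Q,n)=\bC[\fb^{Q_1}]^{U^{Q_0}}.
\]
Let $b=|Q_1|-|Q_0|+1$ be the first Betti number of the underlying graph.

\begin{theorem}\label{th:quiver}
The algebra $A(Q,n)$ is finitely generated for all $n$ if and only if $b\le1$.
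More precisely, for $b\le1$ it is the polynomial ring in the diagonal entries,
and for $b\ge2$ it is not finitely generated as soon as $n\ge n(b)$.
\end{theorem}

\begin{proof}
Choose a spanning tree and a root. Let $\delta$ be the product of the
determinants of the matrices on the tree. Where $\delta\ne0$, composing these
matrices and their inverses along the tree gives an element $\tau_i\in B$
leading from the root to each vertex $i$.

Let $\rho(x)\in\fb^b$ be the tuple of the matrices $\tau_j^{-1}x_a\tau_i$, where
$a\colon i\to j$ runs over the arrows outside the tree. This map is equivariant
for the projection of $U^{Q_0}$ to the factor at the root. Placing identity
matrices on the tree gives a section, which is equivariant for the diagonal
$U\subset U^{Q_0}$. So $(\fb^b,U)$ is a retract, and the assertion for $b\ge2$
follows from Theorem~\ref{th:several} (2).

Let $b\le1$, and let $x$ be general. If $b=1$, then $\rho(x)$ has distinct
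eigenvalues, and we can make it diagonal by acting at the root. Acting at the
other vertices does not change $\rho(x)$, and in this way we can make all the
matrices on the tree diagonal. Then every $x_a$ is diagonal. The diagonal
entries are invariant, so $x$ lies in the orbit of its diagonal part.
Hence every invariant is a polynomial in the diagonal entries.
\end{proof}

\subsection{Groups of other types}

Let $H$ be a simple group of rank $r$. Let $\fb_H$ be the Lie algebra of a Borel
subgroup, and $U_H$ the unipotent radical of that subgroup.

\begin{corollary}
Let $m\ge2$. If $r\ge n(m)$, then $\bC[\fb_H^m]^{U_H}$ is not finitely
generated. If $r\ge7$, then $\fb_H$ has an ad-nilpotent ideal $\fa_H$ such that
$\bC[\fa_H^m]^{U_H}$ is not finitely generated.
\end{corollary}

\begin{proof}
A connected Dynkin diagram of rank $r\ge6$ contains a subdiagram of type
$A_{r-1}$. Let $\mathfrak u$ be the nilradical of the corresponding standard
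parabolic subalgebra, and $\mathfrak z$ the center of its Levi subalgebra. Then
$\fb_H=\fb'\oplus\mathfrak z\oplus\mathfrak u$, where $\fb'$ is a Borel
subalgebra of $\mathfrak{sl}_r$. Let $U\subset\GL_r$ be the unitriangular group.
Projection and inclusion make $((\fb')^m,U)$ a retract of $(\fb_H^m,U_H)$.
Since $\bC[\fb^m]^U$ is a polynomial ring over $\bC[(\fb')^m]^U$, the first
assertion follows from Theorem~\ref{th:several} (2).

For the second, take $\fa\subset\fb'$ as in Theorem~\ref{th:several} (1), and
apply the same retraction to $\fa_H=\fa\oplus\mathfrak u$.
\end{proof}

\begin{remark}\label{rm:open}
We do not know whether Theorem~\ref{th:one} holds for groups of other types,
since the lattice model is special to type $A$. We also do not know whether
$\bC[\fn^m]^U$ is always finitely generated. Lemma~\ref{lm:slice} relies on a
matrix with more than one eigenvalue, so it does not apply to $\fn$.
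\end{remark}

\end{document}
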